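\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\eqdef{\mathrel{\overset{\mathrm{def}}{=}}}
\newcommand\nat{\mathbb N}
\newcommand\Can{\mathsf C}
\newcommand\Prob{\mathbf P}
\newcommand\Zero{\mathcal Z}
\newcommand\cof{\operatorname{cof}}
\newcommand\dom{\operatorname{dom}}
\newcommand\rest{\mathord{\upharpoonright}}

\title{Consonant spaces and Prohorov spaces\\ that are not complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polish spaces are consonant, and they satisfy Prohorov's tightness
theorem. The classical separable metrizable counterexamples to the
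converse statements rely on hypotheses that refute the Borel
conjecture. We give two constructions that are compatible with it. If
there is no uncountable $Q$-set, in particular if
$2^{\aleph_0}<2^{\aleph_1}$, then Cantor space has a non-Polish subspace
that is consonant, universally measurable and Prohorov. If the ideal of
sets of Hausdorff dimension zero has cofinality $\aleph_1$, then Cantor
space has a universally measurable Prohorov subspace that is not even
consonant. Both kinds of spaces exist in the Laver and Mathias models,
and the second kind exists in every extension of a model of CH with the
Laver property. We do not obtain an example in ZFC alone.
\end{abstract}

\section{Motivation}
\label{sec:intro}

Can the completeness of a space be recovered from its good behavior
towards compact sets and measures? De Brecht, Goubault-Larrecq, Jia and
Lyu \cite{LCS} proved that every $G_\delta$ subspace of a locally
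compact sober space, or \emph{LCS-complete} space, is consonant. Bouziad
\cite{Bou} had shown that every completely regular consonant space is a
\emph{Prohorov space}: its compact sets of Radon probability measures
are uniformly tight. For separable metrizable spaces, LCS-complete means
Polish \cite[Theorem~9.2]{LCS}, so that we have:
\[
  \text{Polish}\ \Longleftrightarrow\ \text{LCS-complete}
  \ \Longrightarrow\ \text{consonant}
  \ \Longrightarrow\ \text{Prohorov}.
\]
Preiss \cite{Pre} proved in 1973 that both arrows reverse for
co-analytic spaces. Under the continuum hypothesis (CH), there are
non-Polish Prohorov spaces \cite{Cox,Bog}. A classical question asks
whether ZFC suffices to produce a universally measurable, non-Polish
Prohorov subspace of $[0,1]$; see \cite[page~225]{Bog} and
\cite[Section~5]{Kru}. The parallel question for consonance goes back to
Nogura and Shakhmatov \cite{NS}.

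The most general earlier source of examples that we know of is Jordan's
characterization of consonance by a game \cite{Jor}. It implies that the
complement of a totally imperfect set $Y\subseteq 2^\nat$ is consonant
if and only if $Y$ has Rothberger's covering property
\cite[Section~1]{HSZ}. Uncountable Rothberger sets exist exactly when
there is an uncountable set of strong measure zero \cite{Mil}, that is,
when the \emph{Borel conjecture} fails. This makes Laver's model of the
Borel conjecture \cite{Lav}, and the models built by the same method,
the natural candidates for reversing the two arrows.

We show that neither arrow reverses in Laver's model. A \emph{$Q$-set}
is a subset of Cantor space all of whose subsets are relatively
$G_\delta$.

\begin{theorem}
\label{thm:A}
If there is no uncountable $Q$-set, then $2^\nat$ has a non-Polish
subspace $X$ that is consonant, universally measurable and Prohorov.
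Moreover, $X$ is $\odot$-consonant and $X^\nat$ is consonant.
\end{theorem}

Let $\Zero$ be the $\sigma$-ideal of subsets of $2^\nat$ of Hausdorff
dimension zero, and let $\cof(\Zero)$ be the least size of a cofinal
subfamily.

\begin{theorem}
\label{thm:B}
If $\cof(\Zero)=\aleph_1$, then $2^\nat$ has a universally measurable
Prohorov subspace that is not consonant, hence not Polish.
\end{theorem}

We know of no earlier space of that kind, even under CH.

\begin{corollary}
\label{cor:models}
There is a universally measurable, non-Polish Prohorov subspace of
$[0,1]$:
\begin{enumerate}
\item if $2^{\aleph_0}<2^{\aleph_1}$;
\item in the Laver and Mathias models;
\item after adding at least $\aleph_2$ random reals to any model, with
  the measure algebra;
\item in every forcing extension of a model of CH that has the Laver
  property.
\end{enumerate}
The space can be chosen consonant in cases 1--3. In particular, if ZFC
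is consistent, then the Borel conjecture implies neither that consonant
separable metrizable spaces are Polish, nor that universally measurable
Prohorov subspaces of $[0,1]$ are consonant.
\end{corollary}

Case~3 includes the models of the Borel conjecture with large continuum
of Judah, Shelah and Woodin \cite{JSW}. Case~4 includes every countable
support iteration, over CH, of proper forcings with the Laver property,
definable or not. This falls short of a ZFC example, and
Section~\ref{sec:conc} says precisely which case is left.

After the preliminaries of Section~\ref{sec:prelim}, we isolate a
covering property that makes the complement of a set consonant
(Section~\ref{sec:near}), and we use it to prove Theorem~\ref{thm:A}
(Section~\ref{sec:Q}). Sections~\ref{sec:dim} and~\ref{sec:B} are
independent of those two, and establish Theorem~\ref{thm:B}. Forcing
only appears in Section~\ref{sec:models}, where
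Corollary~\ref{cor:models} is proved.

\section{Preliminaries}
\label{sec:prelim}

We write $\Can$ for Cantor space $2^\nat$. It embeds as a closed subset
of $[0,1]$, and its Polish subspaces are its $G_\delta$ subsets. For a
finite binary word $t$ of length $|t|$, $[t]$ is the set of points that
extend $t$, and $[T]\eqdef\bigcup_{t\in T}[t]$ for a set $T$ of words.
We write $A\subseteq^*B$ if $A\setminus B$ is finite.

A family $\mathcal U$ of open subsets of a space $X$ is
\emph{Scott-open} if it is upwards-closed and meets every directed
family of open sets whose union is in $\mathcal U$. The space $X$ is
\emph{consonant} \cite{DGL} if, for every such $\mathcal U$, each
$U\in\mathcal U$ contains a compact set all of whose open neighborhoods
are in $\mathcal U$. It is \emph{$\odot$-consonant} if every coproduct
of finitely many copies of $X$ is consonant \cite[Definition~13.1]{LCS}.

For $X\subseteq\Can$, $\Prob(X)$ is the space of Borel probability
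measures on $X$. It has the weak topology, which is generated by the
sets $\{\mu\mid\mu(U)>r\}$ with $U$ open. Taking image measures embeds
$\Prob(X)$ topologically into $\Prob(\Can)$, and we identify $\Prob(X)$
with its image. A Borel set $B$ \emph{carries} $\mu$ if $\mu(B)=1$.
Every Borel superset of $X$ carries every element of $\Prob(X)$.

The set $X$ is \emph{universally measurable} if it is measurable for the
completion of every $\mu\in\Prob(\Can)$. All elements of $\Prob(X)$ are
then Radon. A set $\mathcal M\subseteq\Prob(X)$ is \emph{uniformly
tight} if for every $\epsilon>0$ there is a compact set $K\subseteq X$
such that $\mu(K)\geq1-\epsilon$ for all $\mu\in\mathcal M$. Prohorov's
theorem \cite{Pro} says that, for $G$ Polish, every compact subset of
$\Prob(G)$ is uniformly tight. With our identifications, this gives the
following.

\begin{fact}
\label{fact:proh}
Let $X\subseteq\Can$. Assume that for every compact set
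$\mathcal M\subseteq\Prob(X)$, some $G_\delta$ subset of $\Can$ included
in $X$ carries every element of $\mathcal M$. Then $X$ is a Prohorov
space.
\end{fact}

Finally, $\mathcal K$ is the set of compact subsets of $\Can$, with the
\emph{upper Vietoris topology}. Its basic open sets are
$\{K\mid K\subseteq V\}$, for $V$ open in $\Can$.

\section{Nearly $\sigma$-compact sets}
\label{sec:near}

A subspace of $\Can$ is Polish when its complement is $\sigma$-compact.
We weaken the latter condition as follows.

\begin{definition}
A set $Y\subseteq\Can$ is \emph{nearly $\sigma$-compact} if every
$G_\delta$ subset $\mathcal N$ of $\mathcal K$ that contains all the
compact subsets of $Y$ has a countable subfamily that covers $Y$.
\end{definition}

The members of the subfamily need not be included in $Y$. That does no
harm to the usual proof of consonance by nested compact sets
\cite{DGL}, \cite[Proposition~12.1]{LCS}.

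\begin{proposition}
\label{prop:cons}
Let $Y$ be nearly $\sigma$-compact, and $X\eqdef\Can\setminus Y$. Let
$M$ be a zero-dimensional compact metrizable space, and let
$f_k\colon M\to\Can$, $k\in\nat$, be continuous. Then
$X'\eqdef\bigcap_k f_k^{-1}(X)$ is consonant. In particular, $X$ is
$\odot$-consonant and $X^\nat$ is consonant.
\end{proposition}
\begin{proof}
Let $\mathcal U$ be a Scott-open family of open subsets of $X'$, and
$U\in\mathcal U$. Let $\mathcal V$ be the countable set of clopen sets
$V\subseteq M$ such that $V\cap X'\in\mathcal U$. Each open subset of
$M$ is the directed union of its clopen subsets, so:
\begin{quote}
$(*)$ every open set $O\subseteq M$ with $O\cap X'\in\mathcal U$
contains an element of $\mathcal V$.
\end{quote}
Define
\[
  \mathcal N\eqdef\bigcap_{k\in\nat}\ \bigcap_{V\in\mathcal V}\
  \bigcup_{W\in\mathcal V,\ W\subseteq V}
  \{K\in\mathcal K\mid K\cap f_k[W]=\emptyset\}.
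\]
This is $G_\delta$, because each $f_k[W]$ is compact. If $K\subseteq Y$
is compact and $V\in\mathcal V$, then $V\setminus f_k^{-1}(K)$ has the
same trace on $X'$ as $V$. Hence $K\in\mathcal N$, by $(*)$. It follows
that $Y$ is covered by sets $K_j\in\mathcal N$, $j\in\nat$.

By $(*)$ there is a $V_0\in\mathcal V$ with $V_0\cap X'\subseteq U$. We
enumerate $\nat^2$ as $(j_n,k_n)_{n\in\nat}$, and we choose
$V_{n+1}\in\mathcal V$ included in $V_n$ so that $f_{k_n}[V_{n+1}]$
misses $K_{j_n}$. The compact set $Q\eqdef\bigcap_nV_n$ is mapped into
$X$ by every $f_k$. Hence $Q\subseteq V_0\cap X'\subseteq U$. Every open
set $O\subseteq M$ that contains $Q$ contains some $V_n$, and then
$O\cap X'\in\mathcal U$. Therefore $X'$ is consonant.

For the last claim, use the projection $\{1,\ldots,n\}\times\Can\to\Can$,
respectively the coordinate maps $\Can^\nat\to\Can$.
\end{proof}

\begin{proposition}
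\label{prop:meas}
If $Y$ is nearly $\sigma$-compact, then $X\eqdef\Can\setminus Y$ is
universally measurable and Prohorov.
\end{proposition}
\begin{proof}
Let $\mathcal M\subseteq\Prob(\Can)$ be a compact set of measures that
vanish on the compact subsets of $Y$. Let $\mathcal N$ consist of those
$K\in\mathcal K$ that have, for each $n$, a clopen neighborhood $V$ with
$\mu(V)\leq2^{-n}$ for all $\mu\in\mathcal M$. This is a $G_\delta$ set.

Any compact set $K\subseteq Y$ is the intersection of a descending
sequence of clopen sets $V_j$. The continuous maps $\mu\mapsto\mu(V_j)$
decrease to $0$ on $\mathcal M$, and they do so uniformly by Dini's
theorem. Thus $K\in\mathcal N$. Hence countably many elements of
$\mathcal N$ cover $Y$. The complement of their union is a $G_\delta$
subset of $\Can$, is included in $X$, and carries every element of
$\mathcal M$. By Fact~\ref{fact:proh}, $X$ is Prohorov.

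Given $\mu\in\Prob(\Can)$, choose a $\sigma$-compact set $L\subseteq Y$
of largest possible measure. If $\mu(L)=1$, then $Y$ is
$\mu$-measurable. Otherwise, the normalized restriction $\mu'$ of $\mu$
to $\Can\setminus L$ vanishes on the compact subsets of $Y$. The above
argument with $\mathcal M\eqdef\{\mu'\}$ shows that $Y\setminus L$ is
$\mu$-null.
\end{proof}

\section{$Q$-sets}
\label{sec:Q}

We build a descending $\omega_1$-sequence of $\sigma$-compact sets, each
cut into two halves, and we put one half of each into $Y$. Choosing one
of two alternatives at each step, so that no single real predicts all
the choices, is the weak diamond method of Devlin and Shelah \cite{DS}.
The closest use of it that we know of is the construction of
non-metrizable countable Fr\'echet groups from $\diamondsuit(2,=)$ by
Hru\v s\'ak and Ramos-Garc\'\i a \cite{HRG}. Here the two halves will
not depend on the earlier choices, which is why the absence of $Q$-sets
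is enough.

We identify partial maps with their graphs.

\begin{lemma}
\label{lem:tower}
There are partial maps $p_\alpha$ from $\nat$ to $\alpha$ and infinite
sets $A_\alpha\subseteq\nat$, for $\alpha<\omega_1$, such that:
\begin{enumerate}
\item $p_\alpha\subseteq^*p_\beta$ whenever $\alpha\leq\beta$;
\item $A_\alpha\cap\dom p_\alpha=\emptyset$ and
  $p_{\alpha+1}=p_\alpha\cup(A_\alpha\times\{\alpha\})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed by recursion, keeping $\nat\setminus\dom p_\alpha$ infinite.
Let $p_0\eqdef\emptyset$. At successor steps, we split
$\nat\setminus\dom p_\alpha$ into two infinite sets and let $A_\alpha$
be one of them.

For $\delta$ a limit, fix a cofinal sequence $\alpha_0<\alpha_1<\cdots$.
Choose $n_0<n_1<\cdots$ so that $n_k\notin\dom p_{\alpha_k}$ and
$p_{\alpha_j}\rest[n_k,\infty)\subseteq p_{\alpha_k}$ for all $j\leq k$.
Let $p_\delta\eqdef\bigcup_kp_{\alpha_k}\rest[n_k,n_{k+1})$. Then
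$p_{\alpha_j}\rest[n_j,\infty)\subseteq p_\delta$ for every $j$, and no
$n_k$ is in $\dom p_\delta$.
\end{proof}

Let $R$ be the space of pairs $r=(E,A)$ with $E\subseteq\nat^2$ and
$A\subseteq\nat$, topologized as a copy of Cantor space. For
$i\in\{0,1\}$ and $n\in\nat$, let $H^i_n(r)$ be the set of all
$x\in\Can$ such that:
\begin{itemize}
\item $x(m)=x(m')$ for all $(m,m')\in E$ with $m,m'\geq n$;
\item $x(m)=i$ for all $m\in A$ with $m\geq n$.
\end{itemize}
The relation $x\in H^i_n(r)$ is closed in $\Can\times R$. Since $\Can$
is compact, the map $H^i_n\colon R\to\mathcal K$ is continuous.

Let $E_\alpha$ be the set of pairs $(m,m')$ of elements of
$\dom p_{\alpha+1}$ such that $p_{\alpha+1}(m)=p_{\alpha+1}(m')$. We
define:
\[
  r_\alpha\eqdef(E_\alpha,A_\alpha),\qquad
  F^i_\alpha\eqdef\bigcup_{n\in\nat}H^i_n(r_\alpha),\qquad
  F_\alpha\eqdef F^0_\alpha\cup F^1_\alpha.
\]
The two halves $F^0_\alpha$ and $F^1_\alpha$ are disjoint, because
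$A_\alpha$ is infinite. For $\alpha<\beta$, we have
$A_\alpha\subseteq^*\dom p_\beta$, so $A_\alpha\cap A_\beta$ is finite.
Hence the points $r_\alpha$ are pairwise distinct.

\begin{lemma}
\label{lem:desc}
If $\alpha<\beta$, then $F_\beta\subseteq F_\alpha$.
\end{lemma}
\begin{proof}
Let $x\in H^i_n(r_\beta)$, and take $n'\geq n$ such that
$p_{\alpha+1}\rest[n',\infty)\subseteq p_{\beta+1}$. Then $x$ is
constant on the intersection of $[n',\infty)$ with each fiber of
$p_{\alpha+1}$. One of those fibers is $A_\alpha$, so $x$ is in
$H^0_{n'}(r_\alpha)$ or in $H^1_{n'}(r_\alpha)$.
\end{proof}

\begin{proposition}
\label{prop:Q}
If $S\eqdef\{r_\alpha\mid\alpha<\omega_1\}$ is not a $Q$-set, then there
is a nearly $\sigma$-compact subset of $\Can$ that is not Borel.
\end{proposition}
\begin{proof}
Choose $g\colon\omega_1\to\{0,1\}$ such that
$\{r_\alpha\mid g(\alpha)=0\}$ is not $G_\delta$ in $S$, and let
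$L_\alpha\eqdef F^{g(\alpha)}_\alpha$.

For each $\beta<\omega_1$, choose $x_\beta\in\Can$ that satisfies
$x_\beta(m)=1-g(p_\beta(m))$ for every $m\in\dom p_\beta$, and that
takes both values infinitely often on $A_\beta$. For $\alpha<\beta$, we
have $p_{\alpha+1}\subseteq^*p_\beta$, so $x_\beta$ is in
$F^{1-g(\alpha)}_\alpha=F_\alpha\setminus L_\alpha$. On the other hand
$x_\beta\notin F_\beta$, so $x_\beta\notin F_\alpha$ for
$\alpha\geq\beta$, by Lemma~\ref{lem:desc}. The points $x_\beta$ are
therefore pairwise distinct, and belong to no $L_\alpha$. For
$J\subseteq\omega_1$, let
\[
  Y_J\eqdef\bigcup_{\alpha<\omega_1}L_\alpha\cup\{x_\beta\mid\beta\in J\}.
\]

We claim that every $Y_J$ is nearly $\sigma$-compact. Let $\mathcal N$
be a $G_\delta$ subset of $\mathcal K$ that contains the compact subsets
of $Y_J$. For $i\in\{0,1\}$, the set
\[
  B^i\eqdef\{r\in R\mid H^i_n(r)\in\mathcal N\text{ for every }n\}
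\]
is $G_\delta$ in $R$. Since $L_\alpha\subseteq Y_J$, we have
$r_\alpha\in B^{g(\alpha)}$ for every $\alpha$. If no $r_\alpha$ were in
$B^0\cap B^1$, then $S\cap B^0$ would be equal to
$\{r_\alpha\mid g(\alpha)=0\}$, contradicting the choice of $g$.

Hence $r_\alpha\in B^0\cap B^1$ for some $\alpha$, and $F_\alpha$ is a
countable union of elements of $\mathcal N$. Now
\[
  Y_J\subseteq F_\alpha\cup\bigcup_{\xi<\alpha}L_\xi
  \cup\{x_\beta\mid\beta\in J,\ \beta\leq\alpha\},
\]
and the last two terms are countable unions of compact subsets of $Y_J$.
The claim follows.

If every $Y_J$ were Borel, then so would be every set
$Y_J\setminus Y_\emptyset=\{x_\beta\mid\beta\in J\}$. We would have an
uncountable Borel set all of whose subsets are Borel. That is
impossible, since an uncountable Borel set contains a copy of $\Can$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The set $S$ is uncountable, hence is not a $Q$-set. Let $X$ be the
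complement of the set given by Proposition~\ref{prop:Q}. It is not
Borel, hence not Polish. Propositions~\ref{prop:cons}
and~\ref{prop:meas} give the remaining properties.
\end{proof}

\begin{remark}
The space $X$ is Hausdorff, hence sober and Wilker, and it is completely
Baire by \cite{Bou}. Being $\odot$-consonant, it satisfies the
conclusion of \cite[Corollary~13.5]{LCS}: the Scott and compact-open
topologies agree on its lower semicontinuous maps into $[0,\infty]$.
Under the hypothesis of Theorem~\ref{thm:A}, those consequences of
LCS-completeness do not jointly characterize it, even for separable
metrizable spaces.
\end{remark}

\section{Sets of dimension zero}
\label{sec:dim}

For $s>0$ and a set $T$ of words, let
$w_s(T)\eqdef\sum_{t\in T}2^{-s|t|}$. The \emph{Hausdorff content} of
$E\subseteq\Can$ is
\[
  h_s(E)\eqdef\inf\{w_s(T)\mid E\subseteq[T]\}.
\]
This is countably subadditive in $E$, and antitonic in $s$. A set $E$ is
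in $\Zero$ if and only if $h_s(E)=0$ for every $s>0$. Since the sets
$[T]$ are open, every element of $\Zero$ is included in a $G_\delta$
element of $\Zero$.

We start with a case of the classical increasing sets lemma \cite{Rog}.
We include the proof, since we will apply it to sets that are not Borel.

\begin{lemma}
\label{lem:incr}
For all sets $E_0\subseteq E_1\subseteq\cdots\subseteq\Can$,
$h_s(\bigcup_nE_n)=\sup_nh_s(E_n)$.
\end{lemma}
\begin{proof}
Let $T$ and $T'$ be antichains in the prefix order. Write $T\vee T'$ for
the set of minimal elements of $T\cup T'$, and $T\wedge T'$ for the set
of elements of $T\cup T'$ that have both a prefix in $T$ and a prefix in
$T'$. Then $[T\vee T']=[T]\cup[T']$, $[T\wedge T']=[T]\cap[T']$, and
\[
  w_s(T\vee T')+w_s(T\wedge T')=w_s(T)+w_s(T').
\]

Fix $\epsilon>0$, and antichains $T_n$ with $E_n\subseteq[T_n]$ and
$w_s(T_n)\leq h_s(E_n)+\epsilon2^{-n}$. Let $S_0\eqdef T_0$ and
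$S_{n+1}\eqdef S_n\vee T_{n+1}$. Since $E_n\subseteq[S_n\wedge T_{n+1}]$,
\[
  w_s(S_{n+1})\leq w_s(S_n)-h_s(E_n)+w_s(T_{n+1}).
\]
By induction, $w_s(S_n)\leq h_s(E_n)+\epsilon\sum_{k\leq n}2^{-k}$. The
minimal elements of $\bigcup_nT_n$ define a cover of $\bigcup_nE_n$, and
each finite set of them is included in some $S_n$. Their total weight is
therefore at most $\sup_nh_s(E_n)+2\epsilon$. The converse inequality is
clear.
\end{proof}

The next lemma is a minimax argument, of the kind used in the proof of
Frostman's lemma by weighted covers \cite[Chapter~8]{Mat}.

\begin{lemma}
\label{lem:minimax}
Let $\mathcal M$ be a non-empty compact convex subset of $\Prob(\Can)$.
If each element of $\mathcal M$ is carried by some Borel set in $\Zero$,
then a single Borel set in $\Zero$ carries all of them.
\end{lemma}
\begin{proof}
Fix $s>0$ and $\epsilon>0$. Let $\mathcal F$ be the set of locally
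constant maps $f\colon\Can\to[0,1]$ for which there are numbers
$c_t\geq0$, all but finitely many zero, such that
\[
  f\leq\sum_tc_t\chi_{[t]}\qquad\text{and}\qquad
  \sum_tc_t2^{-s|t|}\leq\epsilon.
\]
The set $\mathcal F$ is convex. Each $\mu\in\mathcal M$ is carried by a
set $[T]$ with $w_s(T)\leq\epsilon$. For a large enough finite subset
$T'$ of $T$, the map $f\eqdef\chi_{[T']}$ is in $\mathcal F$ and
satisfies $\int f\,d\mu>1-\epsilon$.

That inequality is an open condition on $\mu$. By compactness, there are
$f_1,\ldots,f_n\in\mathcal F$ such that the compact convex set
$\{(\int f_j\,d\mu)_{1\leq j\leq n}\mid\mu\in\mathcal M\}$ is disjoint
from $(-\infty,1-\epsilon]^n$. Separate the two sets strictly by a
linear form that is larger on the first one. Its coefficients are
non-negative, because it is bounded above on the second one, and we may
normalize their sum to $1$. The corresponding convex combination
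$f\in\mathcal F$ satisfies $\int f\,d\mu>1-\epsilon$ for \emph{every}
$\mu\in\mathcal M$.

Let $E\eqdef\{x\mid f(x)\geq1/2\}$. From $f\leq(1+\chi_E)/2$ we obtain
$\mu(E)\geq1-2\epsilon$ for every $\mu\in\mathcal M$. We claim that
$h_s(E)\leq2\epsilon$. Let $(c_t)$ witness that $f\in\mathcal F$, and
let $\sigma(t)$ be the sum of the $c_{t'}$ over all prefixes $t'$ of
$t$, including $t$. For $0<u\leq1/2$, put
\[
  T_u\eqdef\{t\mid\sigma(t)-c_t<u\leq\sigma(t)\}.
\]
Along each point of $E$, the sums $\sigma(t)$ reach $u$ for a first
time, so $E\subseteq[T_u]$. A word $t$ belongs to $T_u$ for a set of
values $u$ of length at most $c_t$. Therefore
\[
  \tfrac12h_s(E)\leq\int_0^{1/2}w_s(T_u)\,du
  \leq\sum_tc_t2^{-s|t|}\leq\epsilon.
\]

Now let $E_k$, $k\geq1$, be the set obtained with $s=1/k$ and
$\epsilon=2^{-k}$, and let $N\eqdef\bigcap_n\bigcup_{k\geq n}E_k$. Then
$N$ carries every element of $\mathcal M$. For $s>0$ and $n\geq1/s$, we
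have $h_s(N)\leq\sum_{k\geq n}2^{1-k}$. Hence $N\in\Zero$.
\end{proof}

We also need $G_\delta$ sets that are large in dimension, but null for a
given measure. Fix pairwise disjoint sets $I_k$ of odd numbers with
$|I_k|=k$, for $k\geq1$. We read $x\rest I_k$ as a word of length $k$.
For $z\in\Can$, define the $G_\delta$ set
\[
  D(z)\eqdef\{x\in\Can\mid x\rest I_k=z\rest k
  \text{ for infinitely many }k\}.
\]

\begin{lemma}
\label{lem:D}
\begin{enumerate}
\item No countable intersection of sets $D(z)$ is in $\Zero$.
\item For every $\mu\in\Prob(\Can)$, the set $\{z\mid\mu(D(z))>0\}$ is
  in $\Zero$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Given countably many points $z$, reserve infinitely many indices $k$
for each of them, and fix the odd coordinates of $x$ so that
$x\rest I_k=z\rest k$ at the reserved indices. Whatever its even
coordinates, $x$ is then in the intersection. Choosing the even
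coordinates by fair coin tosses gives a measure $\nu$ that is carried by
the intersection, and such that $\nu([t])\leq2^{-|t|/2}$ for all $t$.
The $h_{1/2}$-content of the intersection is therefore at least $1$.

2. Let $T_k$ be the set of words $t$ of length $k$ such that
$\mu(\{x\mid x\rest I_k=t\})>1/k^2$. It has at most $k^2$ elements. The
set $Z\eqdef\bigcap_n\bigcup_{k\geq n}[T_k]$ is in $\Zero$, since
$\sum_kk^22^{-sk}$ converges for every $s>0$. If $z\notin Z$, then
$\mu(\{x\mid x\rest I_k=z\rest k\})\leq1/k^2$ for $k$ large enough, so
$\mu(D(z))=0$ by the Borel--Cantelli lemma.
\end{proof}

\section{The Prohorov property without consonance}
\label{sec:B}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $(Z_\beta)_{\beta<\omega_1}$ be cofinal in $\Zero$. By recursion on
$\beta<\omega_1$, we choose:
\begin{itemize}
\item a $G_\delta$ set $N_\beta\in\Zero$ that contains $Z_\beta$, and
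  contains $N_\alpha\cup\{x_\alpha\}$ for every $\alpha<\beta$;
\item a point $z_\beta\notin N_\beta$, and we let
  $D_\beta\eqdef D(z_\beta)$;
\item a point
  $x_\beta\in\bigl(\bigcap_{\alpha\leq\beta}D_\alpha\bigr)\setminus N_\beta$.
\end{itemize}
The last two choices are possible by Lemma~\ref{lem:D}, item~1. Our
space is
\[
  X\eqdef\bigcap_{\alpha<\omega_1}(D_\alpha\cup N_\alpha).
\]
It has the following three properties.
\begin{itemize}
\item[(a)] Each $X\cap N_\beta$ is $G_\delta$ in $\Can$. Indeed, the
  sets $N_\alpha$ increase, so that
  $X\cap N_\beta=N_\beta\cap\bigcap_{\alpha<\beta}(D_\alpha\cup N_\alpha)$.
\item[(b)] $X\notin\Zero$. Indeed, $x_\beta$ is in $D_\alpha$ for
  $\alpha\leq\beta$ and in $N_\alpha$ for $\alpha>\beta$. Hence
  $x_\beta\in X\setminus Z_\beta$, for every $\beta$.
\item[(c)] For every $\mu\in\Prob(\Can)$, there is a $\beta$ such that
  $\mu(D_\beta)=0$. Indeed, $\{z\mid\mu(D(z))>0\}$ is included in some
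  $N_\beta$ by Lemma~\ref{lem:D}, item~2, and $z_\beta\notin N_\beta$.
\end{itemize}

Since $X\setminus N_\beta\subseteq D_\beta$, (a) and (c) show that $X$
is universally measurable.

We turn to the Prohorov property. Let $\mathcal M_0$ be a non-empty
compact subset of $\Prob(X)$. Let $\mathcal M\subseteq\Prob(\Can)$
consist of the barycenters $\mu_\pi$ of the Borel probability measures
$\pi$ on $\mathcal M_0$, where
\[
  \mu_\pi(B)\eqdef\int_{\mathcal M_0}\mu(B)\,d\pi(\mu)
\]
for every Borel set $B\subseteq\Can$. The map $\pi\mapsto\mu_\pi$ is
affine and continuous. Hence $\mathcal M$ is compact and convex, and it
contains $\mathcal M_0$.

Each $D_\beta\cup N_\beta$ is a Borel superset of $X$. It carries every
element of $\mathcal M_0$, hence every element of $\mathcal M$. By (c),
each element of $\mathcal M$ is carried by some $N_\beta$. By
Lemma~\ref{lem:minimax} and cofinality, a single $N_\beta$ carries all
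of them. The formula in (a) then shows that the $G_\delta$ set
$X\cap N_\beta$ carries every element of $\mathcal M_0$. By
Fact~\ref{fact:proh}, $X$ is Prohorov.

Given a non-empty compact set $Q\subseteq X$, we may apply this to
$\mathcal M_0\eqdef\{\delta_x\mid x\in Q\}$. We obtain that
$Q\subseteq N_\beta$ for some $\beta$. Thus every compact subset of $X$
is in $\Zero$.

Finally, by (b) there is an $s>0$ such that $c\eqdef h_s(X)>0$. Let
\[
  \mathcal U\eqdef\{U\text{ open in }X\mid h_s(U)>c/2\}.
\]
Since $X$ is countably-based, every directed family of open subsets of
$X$ contains an ascending sequence with the same union.
Lemma~\ref{lem:incr} then shows that $\mathcal U$ is Scott-open. It
contains $X$. However, every compact set $Q\subseteq X$ satisfies
$h_s(Q)=0$, so it has an open neighborhood $[T]\cap X$ with
$w_s(T)<c/2$. That neighborhood is not in $\mathcal U$. Therefore $X$ is
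not consonant.
\end{proof}

\begin{remark}
Krupski points out that no topological description of the Prohorov
spaces is known \cite[Section~5]{Kru}. By Theorem~\ref{thm:B}, one
cannot prove that Jordan's game \cite{Jor} provides one, even among the
universally measurable subsets of $\Can$.
\end{remark}

\section{Models of the Borel conjecture}
\label{sec:models}

It remains to check our hypotheses in the models of
Corollary~\ref{cor:models}. The arguments of this section are standard.

The principle $\diamondsuit(2,=)$ of Moore, Hru\v s\'ak and D\v zamonja
\cite{MHD} states the following. For every map
$\Phi\colon2^{<\omega_1}\to2$ that is Borel on each $2^\alpha$, there is
a $g\colon\omega_1\to2$ such that, for every $f\colon\omega_1\to2$, the
set $\{\alpha\mid\Phi(f\rest\alpha)=g(\alpha)\}$ is stationary. As a
special case of \cite[Theorem~6.6]{MHD}, it holds after the countable
support iterations of length $\omega_2$ of Laver forcing and of Mathias
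forcing. Over a model of CH, those iterations define the Laver and
Mathias models. Both satisfy the Borel conjecture \cite{Lav,BJ}.

\begin{lemma}
\label{lem:noQ}
There is no uncountable $Q$-set if $2^{\aleph_0}<2^{\aleph_1}$, or if
$\diamondsuit(2,=)$ holds, or after adding at least $\aleph_2$ random
reals with the measure algebra.
\end{lemma}
\begin{proof}
Subsets of $Q$-sets are $Q$-sets, so it suffices to consider a set
$S=\{r_\alpha\mid\alpha<\omega_1\}$, enumerated without repetitions. In
the first case, $S$ has more subsets than there are $G_\delta$ sets.

In the second case, fix a Borel coding of the $G_\delta$ sets by
elements of $2^\omega$. For $\alpha$ infinite and $u\in2^\alpha$, let
$\Phi(u)=1$ if and only if $r_\alpha$ is \emph{not} in the set coded by
$u\rest\omega$; let $\Phi$ be $0$ on finite sequences. Take $g$ from
$\diamondsuit(2,=)$. If $f\rest\omega$ coded a set with trace
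$\{r_\alpha\mid g(\alpha)=1\}$ on $S$, then
$\Phi(f\rest\alpha)\neq g(\alpha)$ for every infinite $\alpha$, a
contradiction.

In the third case, the enumeration of $S$ depends on at most $\aleph_1$
coordinates of the generic. Let $g(\alpha)$, $\alpha<\omega_1$, be the
generic bits at $\aleph_1$ other coordinates. A code for a $G_\delta$
set $G$ depends on countably many coordinates. Infinitely many of the
bits $g(\alpha)$ therefore form a random real over a model containing
both that code and the enumeration. Hence
$G\cap S\neq\{r_\alpha\mid g(\alpha)=1\}$.
\end{proof}

An extension $W$ of $V$ has the \emph{Laver property} if, for every
sequence $(B_n)_n\in V$ of finite sets and every $u\in\prod_nB_n$ in
$W$, there is a sequence $(\varphi_n)_n\in V$ such that
$u(n)\in\varphi_n\subseteq B_n$ and $|\varphi_n|\leq n+1$ for all $n$.
Laver and Mathias forcing have this property, and it is preserved by
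countable support iterations of proper forcings \cite{BJ}. It has been
applied to Hausdorff measures by Elekes and Stepr\=ans \cite{ES} and by
Goto \cite{Goto1}. The following lemma is the analogue for $\Zero$ of
\cite[Proposition~6]{Goto2}.

\begin{lemma}
\label{lem:laver}
If $V$ satisfies CH and $W$ is a forcing extension of $V$ with the Laver
property, then $\cof(\Zero)=\aleph_1$ in $W$.
\end{lemma}
\begin{proof}
We work in $W$. Let $N\in\Zero$. For each $k\geq1$, choose $T_k$ with
$N\subseteq[T_k]$ and $w_{1/k}(T_k)\leq1/2$. Every word in $T_k$ has
length at least $k$, and the set $T_{k,n}$ of those of length $n$ has at
most $2^{n/k}$ elements.

Let $B_n$ be the finite set of tuples $(R_k)_{1\leq k\leq n}$, where
$R_k$ is a set of at most $2^{n/k}$ words of length $n$. Apply the Laver
property to $u(n)\eqdef(T_{k,n})_{1\leq k\leq n}$. Let $T'_k$ be the
union, over $n\geq k$, of the $k$th components of the elements of
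$\varphi_n$. The sequence $(T'_k)_k$ is in $V$, and
$N\subseteq N'\eqdef\bigcap_k[T'_k]$. For $s>0$ and $k\geq2/s$,
\[
  h_s(N')\leq\sum_{n\geq k}(n+1)2^{n/k}2^{-sn}
  \leq\sum_{n\geq k}(n+1)2^{-sn/2},
\]
which tends to $0$ as $k$ grows. Hence $N'\in\Zero$.

By CH in $V$, there are at most $\aleph_1$ such sets $N'$. No countable
family is cofinal, since $\Zero$ is a proper $\sigma$-ideal that
contains the singletons.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
Cases 1--3 follow from Lemma~\ref{lem:noQ} and Theorem~\ref{thm:A}.
Case~4 follows from Lemma~\ref{lem:laver} and Theorem~\ref{thm:B}.
Laver's model satisfies the Borel conjecture and the hypotheses of both
theorems, which gives the last claim.
\end{proof}

\section{Conclusion}
\label{sec:conc}

Suppose that every universally measurable Prohorov subspace of $[0,1]$
is Polish. The earlier examples imply that the Borel conjecture holds.
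We have shown that there must also be an uncountable $Q$-set, so that
$2^{\aleph_0}=2^{\aleph_1}$, and that $\cof(\Zero)>\aleph_1$, so that
the universe is not an extension of a model of CH with the Laver
property. The case where all three conditions hold is not settled here.

The constructions suggest further questions. $(i)$ Does
$\cof(\Zero)=\aleph_1$ also yield a \emph{consonant} non-Polish subspace
of $\Can$? $(ii)$ Proposition~\ref{prop:Q} only requires one particular
set not to be a $Q$-set. Is it enough that some set of $\aleph_1$ reals
is not a $Q$-set? $(iii)$ Does the absence of uncountable $Q$-sets
suffice for the conclusion of Theorem~\ref{thm:B}?

\begin{thebibliography}{99}
\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah.
\emph{Set Theory: On the Structure of the Real Line}. A~K~Peters, 1995.

\bibitem{Bog} V.~I. Bogachev. \emph{Measure Theory}, volume~II.
Springer, 2007.

\bibitem{Bou} A.~Bouziad. Borel measures in consonant spaces.
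\emph{Topology Appl.} 70, 1996.

\bibitem{LCS} M.~de~Brecht, J.~Goubault-Larrecq, X.~Jia and Z.~Lyu.
Domain-complete and LCS-complete spaces. arXiv:1902.11142, 2019.

\bibitem{Cox} G.~V. Cox. On Prohorov spaces. \emph{Fund. Math.} 116,
1983.

\bibitem{DS} K.~J. Devlin and S.~Shelah. A weak version of
$\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$.
\emph{Israel J. Math.} 29, 1978.

\bibitem{DGL} S.~Dolecki, G.~H. Greco and A.~Lechicki. When do the upper
Kuratowski topology (homeomorphically, Scott topology) and the
co-compact topology coincide? \emph{Trans. Amer. Math. Soc.} 347, 1995.

\bibitem{ES} M.~Elekes and J.~Stepr\=ans. Set-theoretical problems
concerning Hausdorff measures. arXiv:1508.02053, 2015.

\bibitem{Goto1} T.~Goto. Cardinal invariants associated with Hausdorff
measures. arXiv:2112.07952, 2021.

\bibitem{Goto2} T.~Goto. The additivity of a certain Hausdorff measure
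can differ from that of the Lebesgue measure. arXiv:2610.08549, 2026.

\bibitem{HSZ} V.~Haberl, P.~Szewczak and L.~Zdomskyy. Menger and
consonant sets in the Sacks model. arXiv:2406.05457, 2024.

\bibitem{HRG} M.~Hru\v s\'ak and U.~A. Ramos-Garc\'\i a. Malykhin's
problem. \emph{Adv. Math.} 262, 2014.

\bibitem{Jor} F.~Jordan. Consonant spaces and topological games.
\emph{Topology Appl.} 274, 107121, 2020.

\bibitem{JSW} H.~Judah, S.~Shelah and W.~H. Woodin. The Borel
conjecture. \emph{Ann. Pure Appl. Logic} 50, 1990.

\bibitem{Kru} M.~Krupski. Games and hereditary Baireness in hyperspaces
and spaces of probability measures. arXiv:2004.02013, 2020.

\bibitem{Lav} R.~Laver. On the consistency of Borel's conjecture.
\emph{Acta Math.} 137, 1976.

\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in
Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{Mil} A.~W. Miller. The $\gamma$-Borel conjecture.
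\emph{Arch. Math. Logic} 44, 2005.

\bibitem{MHD} J.~T. Moore, M.~Hru\v s\'ak and M.~D\v zamonja.
Parametrized $\diamondsuit$ principles. \emph{Trans. Amer. Math. Soc.}
356, 2004.

\bibitem{NS} T.~Nogura and D.~Shakhmatov. When does the Fell topology on
a hyperspace of closed sets coincide with the meet of the upper
Kuratowski and the lower Vietoris topologies? \emph{Topology Appl.} 70,
1996.

\bibitem{Pre} D.~Preiss. Metric spaces in which Prohorov's theorem is
not valid. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 27, 1973.

\bibitem{Pro} Yu.~V. Prohorov. Convergence of random processes and limit
theorems in probability theory. \emph{Theory Probab. Appl.} 1, 1956.

\bibitem{Rog} C.~A. Rogers. \emph{Hausdorff Measures}. Cambridge
University Press, 1970.
\end{thebibliography}
\end{document}
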